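\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mini}{Min}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rs}{\mathcal{R}^s}
\newcommand{\one}{\mathbf{1}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\init}{\mathrm{in}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
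\newtheorem{example}[theorem]{Example}

\title{Gr\"obner deformation and symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an unmixed radical ideal of height $h$ in a polynomial ring over any field. Koley and Varbaro proved that $\init(I)$ is squarefree if $\init(I^{(h)})$ contains a squarefree monomial. We show that their hypothesis holds if and only if $\init(I)$ is squarefree and $\init(I^{(s)})=\init(I)^{(s)}$ for all $s$. More generally, $\bigoplus_s\init(I^{(s)})$ is a finitely generated normal algebra if and only if, for some $k$, the ideal $\init(I^{((h-1)k+1)})$ contains a monomial with all exponents at most $k$. In that case $\init(I)$ is generated by such monomials, and the symbolic Rees algebra of $I$ is Noetherian; it is strongly $F$-regular over $F$-finite fields. The bounds are optimal.
\end{abstract}

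\maketitle

\section{Introduction}

Let $S$ be a polynomial ring over a field $K$, endowed with a monomial order. Let $I\subset S$ be a radical ideal and $h$ the largest height of its minimal primes. This note starts from a theorem of Koley and Varbaro \cite[Theorem 3.13]{KV}: if $\init(I^{(h)})$ contains a squarefree monomial, then $\init(I)$ is squarefree. Their hypothesis involves a higher symbolic power and their conclusion does not, which suggests the following:

\begin{question}\label{q1}
When is $\init(I)$ squarefree with $\init(I^{(s)})=\init(I)^{(s)}$ for all $s$?
\end{question}

If $\init(I)$ is squarefree and $K$ is algebraically closed, the inclusion from left to right was proved by Sullivant \cite{Su}. Equality is known for several families of determinantal ideals \cite{BC,Co,Su,DMN}. The closest general result is due to De Stefani, Monta\~no, N\'u\~nez-Betancourt, Seccia and Varbaro \cite[Proposition 2.4]{DMNSV}, who build on \cite[Section 7]{DMN}. They show that the property in Question \ref{q1} is equivalent to the hypothesis of Koley and Varbaro, provided that $I$ is a homogeneous prime, that the algebra $\bigoplus_s\init(I^{(s)})$ is Noetherian, and that $K$ is perfect of characteristic large with respect to the degrees of the generators of this algebra. The Noetherian assumption is hard to check; for instance, it is left open in \cite{DMNSV} for mixed ladder determinantal ideals.

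In Theorem \ref{t:sqfree} we remove all these assumptions: \emph{for every unmixed radical ideal over every field, the property in Question \ref{q1} holds if and only if $\init(I^{(h)})$ contains a squarefree monomial.} The theorem also covers components of different heights, each raised to its own symbolic power.

\bigskip

Call a monomial \emph{$k$-bounded} if all its exponents are at most $k$, so that $1$-bounded means squarefree. The theorem of Koley and Varbaro is the case $(k,m)=(1,h)$ of a wider problem:

\begin{question}\label{q2}
What can be said about $I$ if $\init(I^{(m)})$ contains a $k$-bounded monomial?
\end{question}

The answer is governed by two thresholds for the ratio $m/k$, which is always at most $h$ (Corollaries \ref{c:main} and \ref{c:iff}).
\begin{itemize}
\item If $m/k>h-\frac12$, then $\init(I)$ is squarefree and $\init(I^{(s)})=\init(I)^{(s)}$ for all $s$.
\item If $m/k>h-1$, then $\init(I)$ is generated by monomials with exponents at most $k/(m-(h-1)k)$, and $\bigoplus_s\init(I^{(s)})$ is finitely generated and normal. The symbolic Rees algebra $\Rs(I)=\bigoplus_{s\geq0}I^{(s)}$ is Noetherian, strongly $F$-regular if $K$ is $F$-finite, and has rational singularities in characteristic $0$.
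\item Conversely, if $I$ is unmixed and $\bigoplus_s\init(I^{(s)})$ is finitely generated and normal, then such a monomial exists for some $m$ and $k$ with $m/k>h-1$.
\end{itemize}
These statements are sharp, even for prime ideals. The bound on the exponents is always attained, and at $m/k=h-\frac12$ the ideal $\init(I)$ need not be squarefree (Example \ref{e:half}). At $m/k=h-1\geq1$ there is no bound on the exponents, and $\Rs(I)$ need not be Noetherian (Example \ref{e:cubic}).

\bigskip

As in the work of Knutson \cite{Kn} and in \cite{KV,DMN}, the main tool is the compatibility of the trace map with initial terms. Here it shows that a concave function attached to the ideals $\init(I^{(s)})$ takes values with bounded denominators. This forces the function to be piecewise linear, so finite generation becomes a conclusion rather than a hypothesis. In characteristic $0$, the Noetherianity of $\Rs(I)$ should be compared with the extraction of divisors in the minimal model program \cite[Corollary 1.4.3]{BCHM}, which we do not use.

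\section{Gr\"obner deformations of symbolic Rees algebras}

From now on $K$ is any field, $S=K[X_1,\ldots,X_n]$, and $\init$ refers to a fixed monomial order $<$. For a nonzero prime $\pp\subset S$, let $\ord_\pp$ be the order valuation of the regular local ring $S_\pp$. If $I$ is a nonzero proper radical ideal and $s\in\ZZ$, then
\[I^{(s)}=\{g\in S:\ord_\pp(g)\geq s\ \text{ for all }\pp\in\Mini(I)\}.\]
In particular $I^{(s)}=S$ for $s\leq 0$; we use the same convention for ordinary powers. We write $\one$ for a vector of ones, and $|a|$ for the sum of the absolute values of the entries of $a$.

We treat several ideals at once. \emph{Throughout, $I_1,\ldots,I_r$ are nonzero proper radical ideals of $S$, and all the minimal primes of $I_i$ have height $h_i$.} For $m\in\ZZ^r$ set
\[I(m)=\bigcap_{i=1}^rI_i^{(m_i)},\qquad \cA=\bigoplus_{m\in\ZZ^r}I(m)T^m\subset S[T_1^{\pm1},\ldots,T_r^{\pm1}].\]
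For $r=1$, $\cA$ is the extended symbolic Rees algebra. Its \emph{initial algebra} $\init(\cA)=\bigoplus_m\init(I(m))T^m$ is the monoid algebra $K[\Gamma]$, where
\[\Gamma=\{(a,m)\in\Lambda: X^a\in\init(I(m))\},\qquad \Lambda=\NN^n\times\ZZ^r.\]
Put $N=n+r$ and let $e_1,\ldots,e_N$ be the standard basis of $\ZZ^N$. The monoid $\Gamma$ contains $\NN^n\times(-\NN^r)$, so it generates the group $\ZZ^N$. Hence $\init(\cA)$ is finitely generated and normal exactly when $\Gamma$ is the set of lattice points of a rational polyhedral cone. Two vectors will play a special role:
\[\varepsilon=(0,\ldots,0;1,\ldots,1),\qquad \kappa=(1,\ldots,1;h_1-1,\ldots,h_r-1).\]

\begin{lemma}\label{l:der}
Let $z=(a,m)\in\Gamma$. Then $z-a_je_j-a_j\varepsilon\in\Gamma$ for all $j\leq n$. Moreover $m_i\leq|a|$ for all $i$.
\end{lemma}
\begin{proof}
Pick $g\in I(m)$ with $\init(g)=X^a$. Let $D$ be the Hasse derivative of order $a_j$ in $X_j$, so that $D(X^b)=\binom{b_j}{a_j}X^b/X_j^{a_j}$. Then $\init(Dg)=X^a/X_j^{a_j}$. Hasse derivatives extend to $S_\pp$ and satisfy the Leibniz rule, so $\ord_\pp(Dg)\geq\ord_\pp(g)-a_j$ for every $\pp$. This proves the first claim. Applying it for $j=1,\ldots,n$ in turn gives $1\in I(m-|a|\one)$, whence the second.
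\end{proof}

\begin{definition}
For $z\in\Lambda$ we set
\[\nu(z)=\max\{s\in\ZZ:z+s\varepsilon\in\Gamma\},\qquad \varphi(z)=\sup_{k\geq1}\frac{\nu(kz)}{k},\qquad \delta=\varphi(\kappa).\]
\end{definition}

By Lemma \ref{l:der} these numbers are finite. Note that $z\in\Gamma$ if and only if $\nu(z)\geq0$. The meaning of $\delta$ comes from the equivalence
\begin{equation}\label{eq:meaning}
\nu(k\kappa)\geq s\iff \init\Big(\bigcap_iI_i^{((h_i-1)k+s)}\Big)\text{ contains a $k$-bounded monomial.}
\end{equation}

\begin{lemma}\label{l:phi}
For $y,z\in\Lambda$, $k\in\NN$ and $s\in\ZZ$ we have:
\begin{enumerate}
\item $\nu(z)\leq\varphi(z)$ and $\varphi(z+s\varepsilon)=\varphi(z)-s$;
\item $\varphi$ is homogeneous and superadditive, that is, $\varphi(kz)=k\varphi(z)$ and $\varphi(y+z)\geq\varphi(y)+\varphi(z)$;
\item $\varphi(z+e_j)-\varphi(z)$ lies in $[0,1]$ if $j\leq n$, and in $[-1,0]$ if $j>n$.
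\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Gamma$ is a monoid, $\nu$ is superadditive, so $\varphi(z)=\lim_k\nu(kz)/k$ by Fekete's lemma. This gives (1) and (2), and shows that $\varphi(z+y)\geq\varphi(z)$ for $y\in\Gamma$. Now $e_j\in\Gamma$ for $j\leq n$, while $-e_j$ and $e_j-\varepsilon$ are in $\Gamma$ for $j>n$. So in (3) only the upper bound for $j\leq n$ remains. By (2), $2\varphi(z+e_j)\geq\varphi(z)+\varphi(z+2e_j)$, so the increments of $\varphi$ in the direction $e_j$ are nonincreasing. We may therefore assume that the $j$th entry of $z$ is $0$. Then Lemma \ref{l:der} gives $\nu(kz+ke_j)\leq\nu(kz)+k$, and we divide by $k$.
\end{proof}

Following \cite[Section 2]{KV}, a \emph{Gr\"obner deformation} is a finitely generated $\NN$-graded algebra with degree zero part $K$, which is flat over $K[t]$ for an element $t$ of degree $1$. For $w\in(\NN_{>0})^n$, we denote by $\hom_w(J)\subset S[t]$ the $w$-homogenization of an ideal $J\subset S$. The next statement adapts to $\cA$ the usual Sagbi deformation \cite{CHV}.

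\begin{proposition}\label{p:def}
Assume that $\init(\cA)$ is finitely generated. There is $w\in(\NN_{>0})^n$ such that
\[\cB=\bigoplus_{m\in\ZZ^r}\hom_w(I(m))T^m\]
is a Gr\"obner deformation with $\cB/t\cB\cong\init(\cA)$, $\cB/(t-1)\cB\cong\cA$ and $\cB_t\cong\cA[t^{\pm1}]$. Moreover, $\hom_w(I_i)$ is radical and unmixed of height $h_i$, and $\hom_w(I(m))=\bigcap_i\hom_w(I_i)^{(m_i)}$.
\end{proposition}
\begin{proof}
Choose finitely many elements $g_lT^{m(l)}\in\cA$ whose initial terms generate $\init(\cA)$. Choose $w$ such that $\init_w(g_l)=\init(g_l)$ for all $l$; after scaling, $w_j>r$ for all $j$. Let $<'$ be the order which compares $w$-degrees first and breaks ties with $<$. Every monomial of $\init(I(m))$ is the initial monomial, for both $<$ and $<'$, of a product of the $g_l$ lying in $I(m)$. Hence $\init(I(m))\subset\init_{<'}(I(m))$. Equality holds, because the monomials outside either ideal form a basis of $S/I(m)$. So some of these products form a Gr\"obner basis for $<'$, and $\init_w(I(m))=\init(I(m))$ by \cite[Corollary 1.9]{St}. The three isomorphisms now hold in each degree $m$.

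Set $\deg X_j=w_j$, $\deg t=1$ and $\deg T_i=-1$. The algebra $\cB$ is spanned by the elements $t^c\hom_w(g)T^m$ with $c\geq0$ and $0\neq g\in I(m)$. If $\init(g)=X^a$, such an element has degree at least $c+(r+1)|a|-\sum_i m_i$. By Lemma \ref{l:der} this number is positive unless $c$, $a$ and $m$ all vanish. So $\cB$ is $\NN$-graded with $\cB_0=K$. It is finitely generated because $\cB/t\cB$ is, and flat over $K[t]$ because it is a domain.

Finally, $\hom_w(J)$ is obtained by extending $J$ to $S[t^{\pm1}]$, applying the automorphism $X_j\mapsto X_jt^{-w_j}$, and contracting to $S[t]$. These operations preserve finite intersections, prime ideals, their heights and their symbolic powers.
\end{proof}

\section{The trace map and symbolic powers}

\subsection{A rounding property}
This subsection contains the use we make of the trace map. The reduction to finite fields is easier for a statement that does not mention prime ideals, so we begin with one.

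\begin{lemma}\label{l:trace}
Let $a\in\NN^n$, $k\geq1$, and let $f\in S$ have initial monomial $X^{k(a+\one)}$. For $l=1,\ldots,u$, let $\qq_l$ be an ideal generated by $c_l\geq1$ elements, $v_l\in S$ and $m_l\geq1$. Assume that
\[v_lf\in\qq_l^{\,k(m_l+c_l-1)+1}\quad\text{for all }l.\]
Then $X^a\in\init(J)$, where $J=\bigcap_l(\qq_l^{m_l}:v_l)$.
\end{lemma}
\begin{proof}
{\bf Suppose first that $K$ is finite.} Let $q$ be a power of $|K|$. Let $\Tr:S\to S$ be the $K$-linear map which sends $X^{qb+(q-1)\one}$ to $X^b$ for $b\in\NN^n$, and all other monomials to $0$. Then $\Tr(v^qg)=v\Tr(g)$ for all $v,g\in S$. Furthermore, if $\init(g)=X^{qb+(q-1)\one}$, then $\init(\Tr(g))=X^b$.

Put $E=\lfloor(q-1)/k\rfloor$. As $Ek(a_j+1)\leq qa_j+q-1$ for all $j$, there is a multiple $g$ of $f^E$ with $\init(g)=X^{qa+(q-1)\one}$. So $\init(\Tr(g))=X^a$. Since $E/q$ tends to $1/k$, we can take $q$ so large that
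\[E\,\big(k(m_l+c_l-1)+1\big)\geq q(m_l+c_l-1)\quad\text{for all }l.\]
If $b_1,\ldots,b_c\in\NN$ have sum at least $q(m+c-1)$, then $\sum_i\lfloor b_i/q\rfloor>m-1$. Therefore, since $E\leq q$,
\[v_l^qg\in\qq_l^{\,q(m_l+c_l-1)}\subset(\qq_l^{m_l})^{[q]}.\]
Thus $v_l\Tr(g)=\Tr(v_l^qg)\in\qq_l^{m_l}$ for all $l$, that is, $\Tr(g)\in J$.

{\bf Now let $K$ be arbitrary.} We can assume that $f$ is monic. The ideal $J$ is the kernel of
\[\psi:S\to\bigoplus_lS/\qq_l^{m_l},\qquad g\mapsto(v_lg)_l.\]
Take a finitely generated subring $Z\subset K$ over which $f$, the $v_l$, the given generators of the $\qq_l$ and the assumed memberships are defined. Let $\psi_Z$ be the corresponding map over $Z[X]$. As $K$ is flat over $Z$, the kernel of $\psi_Z$ generates $J$. After inverting a nonzero element of $Z$, we can assume that the reduced Gr\"obner basis $G$ of $J$ lies in $Z[X]$ and generates $\ker\psi_Z$. By generic freeness, we can also assume that the target and the cokernel of $\psi_Z$ are free over $Z$.

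Let $L$ be the quotient of $Z$ by a maximal ideal; it is a finite field. By freeness, the kernel of $\psi_Z\otimes_ZL$ is generated by the image $\overline G$ of $G$. The elements of $G$ are monic, so their $S$-polynomials reduce to zero inside $Z[X]$. Hence $\overline G$ is a Gr\"obner basis with the same initial monomials as $G$. The hypotheses of the lemma persist over $L$, so one of these monomials divides $X^a$.
\end{proof}

\begin{proposition}\label{p:round}
For every $z\in\Lambda$ we have
\begin{equation}\label{eq:round}
\nu(z)+\delta\ \leq\ \varphi(z)+\delta\ \leq\ \varphi(z+\kappa)\ \leq\ \nu(z)+1.
\end{equation}
In particular $\delta\leq1$.
\end{proposition}
\begin{proof}
The first two inequalities follow from Lemma \ref{l:phi}. For the third, we claim that \emph{if $y=(a,m)\in\Lambda$ and $\varphi(y+\kappa)>0$, then $y\in\Gamma$.}

Indeed, $k(y+\kappa)+\varepsilon\in\Gamma$ for some $k\geq1$. So there is $f$ with $\init(f)=X^{k(a+\one)}$ which lies in $I_i^{(k(m_i+h_i-1)+1)}$ for all $i$. Consider the pairs $(i,\pp)$ with $m_i>0$ and $\pp\in\Mini(I_i)$; if there are none, then $I(m)=S$ and the claim is clear. For each pair, let $\qq$ be generated by $h_i$ elements of $S$ forming a regular system of parameters of $S_\pp$. There is $v\notin\pp$ with $vf\in\qq^{k(m_i+h_i-1)+1}$, and we have $(\qq^{m_i}:v)\subset\pp^{(m_i)}$. Lemma \ref{l:trace} gives $X^a\in\init(I(m))$, as claimed.

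Since $y=z+(\nu(z)+1)\varepsilon$ is not in $\Gamma$, we get $\varphi(z+\kappa)-\nu(z)-1=\varphi(y+\kappa)\leq0$.
\end{proof}

\begin{remark}
In characteristic $0$, the claim in the proof is closely related to the inclusion $\mathcal J(\init(\mathfrak a)^c)\subset\init(\mathcal J(\mathfrak a^c))$ for multiplier ideals \cite[Lemma 2.3]{dFEM}, together with Howald's description of the left-hand side \cite{Ho}.
\end{remark}

\subsection{Superadditive functions with integer values}
That integrality forces a concave function to be polyhedral is a principle due to Kedlaya; see \cite[Theorem 8.2]{KT}. We give a direct proof of the version we need.

\begin{lemma}\label{l:poly}
Let $\psi:\Lambda\to\ZZ$ be homogeneous and superadditive. Assume that there is $B$ with $|\psi(z+e_j)-\psi(z)|\leq B$ for all $z$ and $j$. Then $\psi$ is the minimum of finitely many linear forms with integer coefficients.
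\end{lemma}
\begin{proof}
Let $\Lambda^\circ=(\NN_{>0})^n\times\ZZ^r$ and fix $z\in\Lambda^\circ$. For $y\in\ZZ^N$, the integers $\psi(kz+y)-k\psi(z)$ are defined for $k\gg0$, are nondecreasing in $k$, and are at most $B|y|$. So they are eventually equal to an integer $\psi_z(y)$. The function $\psi_z:\ZZ^N\to\ZZ$ is homogeneous and superadditive, and its increments are bounded by $B$. Moreover $\psi_z\geq\psi$ on $\Lambda$, and $\psi_z(\pm z)=\pm\psi(z)$.

The same construction applies to functions defined on all of $\ZZ^N$, with any vector in the role of $z$. Starting from $\psi_z$, apply it successively with $e_1,\ldots,e_N$, and call $\ell$ the result. No step decreases the function. Also, if $\chi\leq\chi'$ are homogeneous and superadditive and $\chi(y)+\chi(-y)=0$, then $\chi'(\pm y)=\chi(\pm y)$, because $\chi'(y)+\chi'(-y)\leq\chi'(0)=0$. Hence $\ell(z)=\psi(z)$ and $\ell(-e_j)=-\ell(e_j)$ for all $j$. By superadditivity, the latter equality gives $\ell(y+e_j)=\ell(y)+\ell(e_j)$ for all $y$. So $\ell$ is linear, and its coefficients are integers in $[-B,B]$.

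As $z$ varies, only finitely many forms $\ell$ occur, and their minimum equals $\psi$ on $\Lambda^\circ$. For any $y\in\Lambda$, evaluate at $ky+z\in\Lambda^\circ$, divide by $k$ and let $k\to\infty$. This gives the equality at $y$.
\end{proof}

\subsection{Conclusions}
By \eqref{eq:meaning}, $\delta>0$ if and only if the initial ideal of $\bigcap_iI_i^{((h_i-1)k+1)}$ contains a $k$-bounded monomial for some $k\geq1$.

\begin{theorem}\label{t:main}
Assume that $\delta>0$. Then $\delta=1/d$ for a positive integer $d$, and $\nu(k\kappa)=\lfloor k/d\rfloor$ for all $k\in\NN$. Furthermore:
\begin{enumerate}
\item $\Gamma=\{z\in\Lambda:\ell(z)\geq0\text{ for all }\ell\in\cL\}$ for a finite set $\cL$ of linear forms
\[\ell(a,m)=\sum_{j=1}^n\alpha_ja_j-\sum_{i=1}^r\beta_im_i,\]
where the $\alpha_j,\beta_i\in[0,1]$ are rational numbers with denominators at most $d$, $\sum_i\beta_i=1$, and $1/d\leq\ell(\kappa)\leq1$.
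\item $\init(\cA)$ is finitely generated and normal.
\item For $m\in\NN^r$, $\init(I(m))$ is generated by $(d\max_im_i)$-bounded monomials.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:round}, for all $z\in\Lambda$ we have $\nu(z)=\lfloor\varphi(z)\rfloor$, and the fractional part of $\varphi(z)$ is at most $1-\delta$. Apply this to all the multiples of $z$: no positive multiple of $\varphi(z)$ has fractional part in the interval $(1-\delta,1)$. The multiples of an irrational number are dense modulo $\ZZ$, so $\varphi(z)$ is rational. If $b$ is its denominator, then some multiple has fractional part $1-1/b$. Thus
\begin{equation}\label{eq:den}
\varphi(z)\text{ is a rational number with denominator at most }1/\delta.
\end{equation}
For $z=\kappa$, write $\delta=c/d$ in lowest terms. Then $d\leq d/c$, so $c=1$. Also $\nu(k\kappa)=\lfloor\varphi(k\kappa)\rfloor=\lfloor k/d\rfloor$.

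(1) By \eqref{eq:den} and Lemma \ref{l:phi}, we can apply Lemma \ref{l:poly} to $d!\,\varphi$. So $\varphi=\min_{\ell\in\cL}\ell$ for a finite set $\cL$ of rational linear forms, which we choose minimal. Since $\nu=\lfloor\varphi\rfloor$, the monoid $\Gamma$ is defined by the inequalities $\ell\geq0$.

Fix $\ell\in\cL$. By minimality there is $z\in\Lambda$ at which $\ell$ is strictly smaller than the other forms. Replacing $z$ with $kz+\kappa$ for $k\gg0$, we can assume $z\in\Lambda^\circ$. Given $y\in\ZZ^N$, for $k$ large and divisible enough we have
\[\varphi(kz)=\ell(kz)\in\ZZ\qquad\text{and}\qquad\ell(y)=\varphi(kz+y)-\varphi(kz).\]
So $\ell(y)$ has denominator at most $d$, by \eqref{eq:den}. Taking $y=e_j$ and $y=\varepsilon$, the remaining claims on the coefficients follow from Lemma \ref{l:phi}. Taking $y=\kappa$ and using $\varphi(kz)=\nu(kz)$, we get $\delta\leq\ell(\kappa)\leq1$ from \eqref{eq:round}.

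(2) This follows from (1) and Gordan's lemma.

(3) Let $\mu=\max_im_i$ and let $(a,m)\in\Gamma$ with $a_j>d\mu$. Let $a'$ be obtained from $a$ by lowering $a_j$ to $d\mu$, and take $\ell\in\cL$. If $\alpha_j=0$, then $\ell(a',m)=\ell(a,m)\geq0$. Otherwise $\alpha_j\geq1/d$, and $\ell(a',m)\geq\mu-\sum_i\beta_im_i\geq0$. So $(a',m)\in\Gamma$, and $X^a$ is not a minimal generator.
\end{proof}

For $r=1$, the next theorem answers Question \ref{q1} for unmixed ideals.

\begin{theorem}\label{t:sqfree}
The following are equivalent:
\begin{enumerate}
\item $\init(\bigcap_iI_i^{(h_i)})$ contains a squarefree monomial.
\item For some $k\geq1$ and $m\in\NN^r$ with $m_i>(h_i-\frac12)k$ for all $i$, the ideal $\init(I(m))$ contains a $k$-bounded monomial.
\item Each $\init(I_i)$ is squarefree, and for all $m\in\NN^r$
\[\init\Big(\bigcap_iI_i^{(m_i)}\Big)=\bigcap_i\init(I_i)^{(m_i)}.\]
\end{enumerate}
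\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) is clear, with $k=1$.

(2) $\Rightarrow$ (3). By \eqref{eq:meaning}, $\nu(k\kappa)>k/2$. So $\delta>1/2$, and Theorem \ref{t:main} holds with $d=1$. Each $\ell\in\cL$ then has the form $\sum_{j\in F}a_j-m_i$ for some $i$ and some $F\subset\{1,\ldots,n\}$. The condition $\ell(\kappa)=1$ says that $F$ has $h_i$ elements. Let $\mathcal F_i$ be the family of the sets $F$ that occur with the index $i$, and let $P_F=(X_j:j\in F)$. Then
\[\init(I(m))=\bigcap_i\bigcap_{F\in\mathcal F_i}P_F^{m_i}.\]
Taking for $m$ the $i$th unit vector, we see that $\init(I_i)$ is squarefree and that its minimal primes are the $P_F$ with $F\in\mathcal F_i$. So the inner intersection is $\init(I_i)^{(m_i)}$.

(3) $\Rightarrow$ (1). The minimal primes of $\init(I_i)$ are generated by at least $h_i$ variables. Hence $X_1\cdots X_n\in\init(I_i)^{(h_i)}$ for all $i$.
\end{proof}

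\begin{cor}\label{c:main}
Let $I\subset S$ be a nonzero proper radical ideal, and let $h$ be the largest height of its minimal primes. Assume that $\init(I^{(m)})$ contains a $k$-bounded monomial, where $k\geq1$ and $m>(h-1)k$. Then $I$ is unmixed, $m\leq hk$, and:
\begin{enumerate}
\item $\bigoplus_{s\geq0}\init(I^{(s)})T^s$ is finitely generated and normal.
\item For all $s\geq1$, $\init(I^{(s)})$ is generated by monomials with exponents at most $s\,\lfloor k/(m-(h-1)k)\rfloor$.
\item If $m>(h-\frac12)k$, then $\init(I)$ is squarefree and $\init(I^{(s)})=\init(I)^{(s)}$ for all $s$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\pp\in\Mini(I)$. The inequality $\delta\leq1$ for the single ideal $\pp$ gives $m\leq k\,\height(\pp)$, so $\height(\pp)=h$. We can thus take $r=1$ and $I_1=I$, and then $\delta\geq(m-(h-1)k)/k$. Now apply Theorems \ref{t:main} and \ref{t:sqfree}. For (1), add the inequality $m\geq0$ to those defining $\Gamma$.
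\end{proof}

In particular, the hypothesis of \cite[Theorem 3.13]{KV} can hold only if the radical of the ideal is unmixed. For components of different heights one has the following version.

\begin{cor}\label{c:mixed}
Let $I\subset S$ be a nonzero proper radical ideal. If the initial ideal of $\bigcap_{\pp\in\Mini(I)}\pp^{(\height(\pp))}$ contains a squarefree monomial, then $\init(I)$ is squarefree and $\init(I^{(s)})=\init(I)^{(s)}$ for all $s$.
\end{cor}
\begin{proof}
Apply Theorem \ref{t:sqfree} to the minimal primes of $I$. We get a family of monomial primes $P_F$ such that $\init(I^{(s)})=\bigcap_FP_F^s$ for all $s$. Discarding the members of the family that are not minimal does not change these intersections.
\end{proof}

\section{Singularities of symbolic Rees algebras}

In this section we prove the converse of Theorem \ref{t:main}(2) and determine the singularities of $\cA$. Both come from the differential form
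\[\eta=T_1^{h_1-1}\cdots T_r^{h_r-1}\,dX_1\wedge\cdots\wedge dX_n\wedge\frac{dT_1}{T_1}\wedge\cdots\wedge\frac{dT_r}{T_r}.\]
The lemma below is a form of the known computation of the canonical class of symbolic blowups (cf. \cite{ST}). We prove it because we need the explicit generator.

\begin{lemma}\label{l:eta}
If $\cA$ is finitely generated, then $\eta$ generates $\Omega^N_{W/K}$, where $W$ is the smooth locus of $\Spec\cA$.
\end{lemma}
\begin{proof}
Since $\eta$ is a rational section of a line bundle on the regular scheme $W$, it is enough to consider primes $Q\in W$ of height $1$. Put $U_i=T_i^{-1}\in\cA$. Inverting all the $U_i$ in $\cA$ gives $S[T_1^{\pm1},\ldots,T_r^{\pm1}]$, where $\eta$ is a generator. So we can assume that $U_1\in Q$. Write $h=h_1$.

For $\pp\in\Mini(I_1)$, the valuation $\sum_mg_mT^m\mapsto\min_m\{\ord_\pp(g_m)-m_1\}$ is nonnegative on $\cA$. Let $Q_\pp$ be the prime of $\cA$ on which it is positive. Comparing homogeneous components, we see that $U_1\cA=\bigcap_\pp Q_\pp$. So $Q=Q_\pp$ for some $\pp$. In particular $Q\cap S=\pp$ and $U_2,\ldots,U_r\notin Q$.

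Let $y_1,\ldots,y_h\in S$ be a regular system of parameters of $S_\pp$. Inverting $U_2,\ldots,U_r$ and $S\setminus\pp$ in $\cA$ gives
\[S_\pp[U_1,y_1T_1,\ldots,y_hT_1][T_2^{\pm1},\ldots,T_r^{\pm1}].\]
By the usual presentation of the extended Rees algebra of a regular sequence, this is the quotient of $S_\pp[U_1,Y_1,\ldots,Y_h][T_2^{\pm1},\ldots,T_r^{\pm1}]$ by the elements $F_l=y_l-U_1Y_l$. As $Q$ is a smooth point, $\omega\mapsto\omega\wedge dF_1\wedge\cdots\wedge dF_h$ identifies $\Omega^N_{W/K}$ at $Q$ with the restriction of the top forms of the ambient affine space. For $\omega=dX_1\wedge\cdots\wedge dX_n\wedge dU_1\wedge dT_2\wedge\cdots\wedge dT_r$ we have
\[\omega\wedge dF_1\wedge\cdots\wedge dF_h=\pm U_1^h\,\omega\wedge dY_1\wedge\cdots\wedge dY_h.\]
So $U_1^{-h}\omega$ is a generator at $Q$, and it differs from $\eta$ by a unit.
\end{proof}

\begin{theorem}\label{t:iff}
The algebra $\init(\cA)$ is finitely generated and normal if and only if $\delta>0$. In this case:
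\begin{enumerate}
\item $\init(\cA)$ and $\cA$ are finitely generated Gorenstein $K$-algebras, and $\mathcal R=\bigoplus_{s\geq0}I(s\one)$ is finitely generated.
\item If $K$ is $F$-finite of positive characteristic, then $\cA$ and $\mathcal R$ are strongly $F$-regular.
\item If $K$ has characteristic $0$, then $\cA$ and $\mathcal R$ have rational singularities.
\end{enumerate}
\end{theorem}
\begin{proof}
In view of Theorem \ref{t:main}, we assume that $\init(\cA)=K[\Gamma]$ is finitely generated and normal, and we prove all the other assertions.

Let $\cB$ be as in Proposition \ref{p:def}, and let $V=\Spec K[\Gamma]$ be the fibre of $\Spec\cB$ over $t=0$. The algebra $\cB$ is built from the ideals $\hom_w(I_i)\subset S[t]$ just as $\cA$ is built from the $I_i$. So, by Lemma \ref{l:eta}, $dt\wedge\eta$ generates the top forms on the smooth locus of $\Spec\cB$. By flatness, $\Spec\cB$ is smooth over $K[t]$ at each smooth point of $V$. At such a point $\eta$ generates $\Omega^N_{\cB/K[t]}$, so its restriction generates $\Omega^N_{V/K}$. This restriction is given by the same formula as $\eta$, as one sees on the open set $\Spec S[t][T_1^{\pm1},\ldots,T_r^{\pm1}]$ of $\Spec\cB$.

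For $z=(a,m)\in\ZZ^N$ write $\chi^z=X^aT^m$. For any basis $z_1,\ldots,z_N$ of $\ZZ^N$ we have
\[\eta=\pm\chi^\kappa\,\frac{d\chi^{z_1}}{\chi^{z_1}}\wedge\cdots\wedge\frac{d\chi^{z_N}}{\chi^{z_N}}.\]
Let $\lambda$ be the primitive integral linear form that is nonnegative on $\Gamma$ and defines a given facet of its cone. Choose the basis so that $\lambda(z_1)=1$ and $\lambda(z_j)=0$ for $j>1$. Since $\Gamma$ is normal, inverting the monomials on the facet turns $K[\Gamma]$ into the smooth algebra $K[\chi^{z_1},\chi^{\pm z_2},\ldots,\chi^{\pm z_N}]$. As $\eta$ generates its top forms, $\chi^{\kappa-z_1}$ is a unit there. We conclude that
\begin{equation}\label{eq:facet}
\lambda(\kappa)=1\quad\text{for every facet of the cone of }\Gamma.
\end{equation}
Hence $k\kappa+\varepsilon\in\Gamma$ for $k\gg0$, that is, $\delta>0$.

(1) By \eqref{eq:facet}, the lattice points in the interior of the cone are those of $\kappa+\Gamma$. So $K[\Gamma]$ is Gorenstein by the theorems of Hochster and Danilov--Stanley \cite[Theorem 6.3.5]{BH}. Since $t$ is a nonzerodivisor of positive degree, $\cB$ is Gorenstein, and so is $\cA\cong\cB/(t-1)\cB$. Give a new variable $Y$ the degree $-\one\in\ZZ^r$. Then $\mathcal R$ is the degree zero part of $\cA[Y]$. It is therefore finitely generated, and a direct summand of $\cA[Y]$.

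(2) The ring $K[\Gamma]$ is a direct summand of a polynomial ring, hence $F$-rational. In a Gr\"obner deformation, $F$-rationality passes from the fibre over $0$ to the fibre over $1$ \cite[Propositions 2.3 and 4.4]{KV}. So $\cA$ is $F$-rational. An $F$-finite, $F$-rational Gorenstein ring is strongly $F$-regular (\cite[Corollary 4.7(a)]{HH94} and \cite[Theorem 3.1]{HH89}). Strong $F$-regularity passes to polynomial extensions and to direct summands, hence to $\mathcal R$.

(3) Direct summands of finitely generated algebras with rational singularities have rational singularities \cite{Bo}. This applies to $K[\Gamma]$. Rational singularities deform \cite{El}, so $\cB$ has rational singularities at its homogeneous maximal ideal. The locus where they fail is closed and homogeneous, hence empty. Now $\cA$ is a direct summand of $\cB_t$, and $\mathcal R$ is a direct summand of $\cA[Y]$.
\end{proof}

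\begin{cor}\label{c:iff}
For an unmixed radical ideal $I\subset S$ of height $h\geq1$, the following are equivalent:
\begin{enumerate}
\item $\init(I^{((h-1)k+1)})$ contains a $k$-bounded monomial for some $k\geq1$.
\item $\bigoplus_{s\geq0}\init(I^{(s)})T^s$ is finitely generated and normal.
\end{enumerate}
If they hold, then $\Rs(I)$ is Noetherian and $\bigoplus_{s\geq0}I^{(s)}/I^{(s+1)}$ is Gorenstein. Moreover, $\Rs(I)$ is strongly $F$-regular if $K$ is $F$-finite of positive characteristic, and has rational singularities in characteristic $0$.
\end{cor}
\begin{proof}
Take $r=1$ and $I_1=I$. We have (1) $\Rightarrow$ (2) by Corollary \ref{c:main}. The monoid $\Gamma$ is the union of the monoid in (2) and $\NN^n\times(-\NN)$. So (2) implies that $\Gamma$ is finitely generated and normal, and (1) follows from Theorem \ref{t:iff}. For the rest, note that $\mathcal R=\Rs(I)$ and $\cA/T^{-1}\cA=\bigoplus_{s\geq0}I^{(s)}/I^{(s+1)}$.
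\end{proof}

\begin{remark}
Condition (1) covers many ideals whose initial ideal is not squarefree. For instance, let $h=2$ and suppose that $f,g\in I$ have coprime initial monomials, with $\init(f)$ squarefree. If $\init(g)$ is $k$-bounded, then so is the initial monomial of $f^kg\in I^{k+1}$. Hence $\Rs(I)$ is Noetherian.
\end{remark}

\section{Examples}

We first show that the bounds in Corollary \ref{c:main} cannot be improved.

\begin{example}\label{e:half}
Let $h,d\geq1$ and consider the height $h$ prime
\[\pp=(X_1^d-X_{h+1},X_2,\ldots,X_h),\]
with the lexicographic order. The polynomial $(X_1^d-X_{h+1})(X_2\cdots X_h)^d$ lies in $\pp^{(h-1)d+1}$ and has a $d$-bounded initial monomial, so $\delta\geq1/d$. Since $X_1^d$ is a minimal generator of $\init(\pp)$, Theorem \ref{t:main} gives $\delta=1/d$.

Given $k$ and $m$ with $(h-1)k<m\leq hk$, take $d=\lfloor k/(m-(h-1)k)\rfloor$. Then $\nu(k\kappa)=\lfloor k/d\rfloor\geq m-(h-1)k$, so $\init(\pp^{(m)})$ contains a $k$-bounded monomial. Thus the bound on the exponents of $\init(I)$ in Corollary \ref{c:main}(2) is attained for all $h$, $k$ and $m$. If $m=(h-\frac12)k$, then $d=2$ and $\init(\pp)$ is not squarefree.
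\end{example}

\begin{example}\label{e:cubic}
This is a variant of the classical constructions with non-torsion points on a cubic, which go back to Rees \cite{Re}. Let $S=\QQ[x,y,z]$ with the lexicographic order, and let $f=xyz-y^3-z^3$. The irreducible cubic $f=0$ is parametrized by $\gamma(u)=(1+u^3,u^2,u)$. Let $\pp_c$ be the homogeneous prime of the closed point $\gamma(\sqrt[c]{2})$ of $\mathbb P^2_\QQ$. This point has degree $c$, because $u=y/z$. We have $h=2$, $f\in\pp_c$ and $\init(f)=xyz$, so $\init(\pp_c^{(m)})$ contains a $k$-bounded monomial whenever $m\leq(h-1)k$. The ideals $\init(\pp_c)$ are pairwise distinct, so the exponents of their minimal generators are unbounded.

We claim that $\Rs(\pp)$ is not Noetherian for $\pp=\pp_9$. Let $g\in\pp^{(s)}$ be a form of degree $e\leq3s$, with $s\geq1$. The polynomial $g(\gamma(u))$ has degree at most $3e$ and is divisible by $(u^9-2)^s$, so it equals $b(u^9-2)^s$ with $b\in\QQ$. If $e<3s$, then $b=0$. If $e=3s$, the coefficients of $u^0$ and $u^{3e}$ both equal the coefficient of $x^e$ in $g$. So $(-2)^sb=b$, and again $b=0$. Hence $f$ divides $g$. Since $\partial f/\partial x\notin\pp$, we have $\ord_\pp(f)=1$ and $g/f\in\pp^{(s-1)}$. By induction,
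\[[\pp^{(s)}]_e=0\ \text{ for }e<3s,\qquad[\pp^{(s)}]_{3s}=\QQ f^s.\]
So $\Rs(\pp)$ is $\NN$-graded by $e-3s$, with degree zero part $\QQ[fT]$. If it were Noetherian, its degree one part would be a finitely generated $\QQ[fT]$-module, and $\dim_\QQ[\pp^{(s)}]_{3s+1}$ would be bounded. But $S/\pp^{(s)}$ is a one-dimensional Cohen--Macaulay ring of multiplicity $9\binom{s+1}2$, so
\[\dim_\QQ[\pp^{(s)}]_{3s+1}\geq\binom{3s+3}2-9\binom{s+1}2=3s+3.\]

For $h>2$, add new variables $v_1,\ldots,v_{h-2}$ and let $\pp'_c=(\pp_c,v_1,\ldots,v_{h-2})$. Then $fv_1\cdots v_{h-2}\in(\pp'_c)^{h-1}$ has a squarefree initial monomial. Setting the $v_i$ to zero maps $\Rs(\pp'_9)$ onto $\Rs(\pp_9)$, so $\Rs(\pp'_9)$ is not Noetherian either.
\end{example}

The converse of Corollary \ref{c:mixed} fails. So, when the heights differ, the independent exponents in Theorem \ref{t:sqfree}(3) are needed to get an equivalence.

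\begin{example}\label{e:mixed}
In $K[x_1,x_2,y_1,y_2,z]$, with any monomial order, let $I=I_1\cap I_2$, where
\[I_1=\bigcap_{i,j}(x_i,y_j),\qquad I_2=(x_1,x_2,z-1)\cap(y_1,y_2,z).\]
The ideal $I^{(s)}$ is the direct sum of the spaces $x^ay^b(z-1)^\alpha z^\beta K[z]$, where $a_i+b_j\geq s$ for all $i,j$, and $\alpha=\max\{s-|a|,0\}$, $\beta=\max\{s-|b|,0\}$. Since $|a|+|b|\geq2s$, one of $\alpha$ and $\beta$ is zero, and $\alpha+\beta=\max\{\alpha,\beta\}$. Hence
\[\init(I^{(s)})=I_1^{(s)}\cap(x_1,x_2,z)^s\cap(y_1,y_2,z)^s.\]
So $\init(I)$ is squarefree and $\init(I^{(s)})=\init(I)^{(s)}$ for all $s$. However, $z^2$ is a minimal generator of $\init(I_2)$. By Theorem \ref{t:sqfree}, $\init(I_1^{(2)}\cap I_2^{(3)})$ contains no squarefree monomial.
\end{example}

We end with some applications. Following \cite{Go,DMNSV}, a \emph{ladder} is a set $L$ of entries of a generic matrix which, together with $x_{bc}$ and $x_{b'c'}$ for $b\leq b'$ and $c\geq c'$, contains the rectangle they span. Given lower corners $x_{b_jc_j}\in L$ and positive integers $t_j$, put $L_j=\{x_{bc}\in L:b\leq b_j,\ c\geq c_j\}$. The \emph{mixed ladder determinantal ideal} is generated by the $t_j$-minors contained in $L_j$, for all $j$. Under the nondegeneracy conventions of \cite{Go}, it is shown there to be prime, of height equal to the cardinality of
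\[L^\circ=\bigcup_j\{x_{bc}\in L:b\leq b_j-t_j+1,\ c\geq c_j+t_j-1\}.\]

\begin{cor}\label{c:app}
Let $K$ be any field, and let $I$ be one of the following nonzero ideals:
\begin{enumerate}
\item a mixed ladder determinantal ideal, with an antidiagonal order;
\item the ideal of $t$-minors of a generic symmetric or Hankel matrix, with the usual diagonal order;
\item the binomial edge ideal of a caterpillar or of a connected complete multipartite graph, labelled as in \cite[Section 4]{RM}, with the lexicographic order.
\end{enumerate}
Then $\init(I^{(s)})=\init(I)^{(s)}$ for all $s$, and $\Rs(I)$ has a finite Sagbi basis. If $K$ is $F$-finite of positive characteristic, then $\Rs(I)$ is strongly $F$-regular.
\end{cor}
\begin{proof}
It suffices to find $f\in\bigcap_{\pp\in\Mini(I)}\pp^{(\height(\pp))}$ with $\init(f)$ squarefree. Then Corollary \ref{c:mixed} and Theorems \ref{t:main} and \ref{t:iff} apply to the minimal primes of $I$. We use products of minors, as in \cite{DMNSV,DMN,RM}. Note that if the $t$-minors of a $c\times c$ matrix lie in a prime $\pp$, then its determinant lies in $\pp^{(c-t+1)}$. Indeed, after invertible row operations over $S_\pp$, at least $c-t+1$ rows have their entries in $\pp S_\pp$.

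(1) Let $D$ be an antidiagonal of the matrix that meets $L^\circ$ in $e\geq1$ entries. These entries are consecutive. Let $j$ be such that the lowest of them lies in the $j$th set of the union defining $L^\circ$. Together with the next $t_j-1$ entries of $D$, they form the antidiagonal of a square submatrix contained in $L_j$. Its determinant lies in $I^{(e)}$. Let $f$ be the product of these determinants over all $D$.

(2) For a symmetric $c\times c$ matrix, $I$ is prime of height $\binom{c-t+2}2$. Let $f$ be the product of the upper right minors of sizes $t,\ldots,c$. For a Hankel matrix in $n$ variables, $I$ is prime of height $n-2t+2$, and we can assume that the matrix has $\lceil n/2\rceil$ rows \cite{Co}. Let $f$ be the product of the two minors whose diagonals are $X_1X_3\cdots$ and $X_2X_4\cdots$. Their sizes add up to $n$, so $f\in I^{(n-2t+2)}$.

(3) For a graph on $c$ vertices, $f=y_1x_c\prod_{i=1}^{c-1}(x_iy_{i+1}-x_{i+1}y_i)$ has a squarefree initial monomial. It is shown in \cite[Section 4]{RM}, by an argument independent of $K$, that $f\in\pp^{\height(\pp)}$ for all $\pp\in\Mini(I)$.
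\end{proof}

\begin{remark}
In case (1), strong $F$-regularity was proved in \cite{DMNSV}. The existence of a finite Sagbi basis was left open there, and the equality of initial ideals was obtained only under that assumption and in large characteristic. In case (2), the Gr\"obner bases of the symbolic powers were already described in \cite{Co,Su}, and \cite[Theorem A]{DMN} shows that $\Rs(I)$ is $F$-split. In case (3), strong $F$-regularity is proved in \cite{RM} for complete multipartite graphs, and $F$-splitting for caterpillars.
\end{remark}

\end{document}
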